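# Giant components in random multipartite graphs with arbitrary degree sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide, for every feasible degree sequence with $p$ parts, whether the uniformly random simple graph with those degrees has a giant component. The criterion is an explicit system of at most $p^2$ equations. No convergence, moment, sparsity, irreducibility or non-degeneracy assumption is made. We also determine the number of vertices in giant components, for all degree sequences in the configuration model and under a maximum-degree condition for simple graphs.

## 1. Introduction

Let $V=V_1\cup\dots\cup V_p$ be a partition of $n$ vertices. A degree sequence prescribes, for every vertex and every $j$, its number of neighbours in $V_j$. Edges inside a part are allowed. The sequence is *feasible* if some simple graph realises it. Let $G$ be a uniformly random such graph, and let $L_1$ be the order of its largest component.

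### Previous results

- Gamarnik and Misra [GM] assume that the degree distribution converges together with its second moment, that any two parts are joined by no edges or linearly many, and that a mean matrix is irreducible. If its Perron eigenvalue exceeds 1, there is a unique giant of order $(\eta+o(1))n$, where $\eta$ is the survival probability of the limiting branching process. If the eigenvalue is below 1, there is no giant.
- Maitra [Ma] removes irreducibility, but keeps convergence with second moments and a non-degeneracy condition. The conclusion is that $\liminf \mathbb E L_1/n>0$ if the local limit survives, and $L_1/n\to0$ in probability otherwise.
- Van der Hofstad, Komjáthy and Vadon [HKV] treat the bipartite configuration model with convergent degree distributions.
- For $p=1$, Molloy and Reed [MR] found the threshold and the size of the giant, and Bollobás and Riordan [BR] need only a first moment. Joos, Perarnau, Rautenbach and Reed [JPRR] decide existence for all sequences in which the sum of the degrees other than 2 tends to infinity.

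I know of no analogue of [JPRR] for $p\ge2$, even for bipartite graphs. Theorem 1 provides one for all $p$.

### Notation

A *type* is an ordered pair $e=(i,j)$, with reverse $\bar e=(j,i)$. For $v\in V_i$, let $d_e(v)$ be its prescribed number of neighbours in $V_j$, and put $d_e(v)=0$ for $v\notin V_i$. Write
$$d_e(U)=\sum_{v\in U}d_e(v),\qquad m_e=d_e(V)=m_{\bar e},\qquad \Delta_e=\max_v d_e(v).$$
Types with $m_e=0$ are discarded. The pair $\{e,\bar e\}$ is a *block*; possibly $e=\bar e$. Each vertex $v$ owns $d_e(v)$ half-edges of type $e$, and $H_e$ is the set of all half-edges of that type. The *configuration model* matches $H_e$ with $H_{\bar e}$ uniformly, independently in each block.

Define a random tree $T$ from the finite degree sequence itself. Its root is a uniform vertex, all of whose half-edges are *open*. Each open half-edge of type $e$ independently picks a uniform $k\in H_{\bar e}$. It is joined to a new copy of the owner of $k$, whose half-edges other than $k$ are open. Let $|T|$ be the number of vertices and $t_e(T)$ the total number of open half-edges of type $e$. We use $0\cdot\infty=0$.

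Simple graphs need a correction to $T$. If $d_{\bar e}(b)\ge1$, let $\beta_e(b)$ be the positive solution $\beta$ of
$$\sum_{u\in V}\frac{\beta d_e(u)}{1+\beta d_e(u)}=d_{\bar e}(b)-\frac12. \tag{1}$$
It exists by feasibility. Let $\rho_e$ be the sum of $\beta_e(b)$ over those $b$ with $\beta_e(b)>2d_{\bar e}(b)/m_e$. Define
$$\theta=1-\mathbb E\exp\Big(-\frac{|T|}{n}-\sum_e\rho_e\,t_e(T)\Big).$$
Equivalently, $1-\theta=\frac1n\exp(-\frac1n)\sum_v\prod_e q_e^{d_e(v)}$, where $(q_e)$ is the unique solution with entries in $[0,1]$ of
$$q_e=\exp\Big(-\rho_e-\frac1n\Big)\sum_{b:\,d_{\bar e}(b)\ge1}\frac{d_{\bar e}(b)}{m_e}\prod_f q_f^{\,d_f(b)-\mathbf 1[f=\bar e]}.$$
(Uniqueness follows by iteration, as in Section 2.1.)

### New results

**Theorem 1.** For every $p$ and $\varepsilon>0$ there is $c>0$ such that every feasible degree sequence with $p$ parts satisfies:

(a) if $\theta\le c$, then $\mathbb P(L_1\ge\varepsilon n)\le\varepsilon$;

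(b) if $\theta\ge\varepsilon$, then $\mathbb P(L_1\ge cn)\ge1-\varepsilon$.

If there is only one block, as for bipartite graphs, the same holds with every $\rho_e$ replaced by $0$.

Thus, along any sequence of degree sequences with $p$ parts, $L_1/n\to0$ in probability **if and only if** $\theta\to0$.

For component sizes, let $\mathcal C(v)$ be the component of $v$, and put $\Phi_\lambda=\frac1n\sum_v\exp(-\lambda|\mathcal C(v)|/n)$. For large $\lambda$, the quantity $1-\Phi_\lambda$ measures the proportion of vertices in components of linear order.

**Theorem 2.** Let $\lambda\ge1$. Put $\delta=1/\lambda$ for the configuration model, and $\delta=\max(1/\lambda,\ \max_e\Delta_e\Delta_{\bar e}/m_e)$ for $G$. Then, for every degree sequence,
$$\mathbb E\big(\Phi_\lambda-\mathbb E\exp(-\lambda|T|/n)\big)^2\le C_p\,\delta^{1/5}.$$

Let $M_\varepsilon$ be the proportion of vertices of $G$ in components of order at least $\varepsilon n$.

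**Corollary 3.** Suppose that the empirical law of (part, degree vector) converges, and that the mean degree converges to the finite mean of the limit. Let $\eta$ be the survival probability of the tree $\mathcal T$ defined like $T$ from the limit law. Suppose that every type which can have an infinite line of descent has two with positive probability. Then
$$\lim_{\varepsilon\to0}\limsup_{n\to\infty}\mathbb E|M_\varepsilon-\eta|=0.$$

The hypotheses hold in both cases treated in [GM]. So their formula for the giant mass needs neither second moments, nor irreducibility, nor linearly many edges in each block.

### Sharpness

*The correction $\rho$ is necessary.* Let $V_2$ have $s$ vertices of degree 2 and $s^2-2s$ of degree 1, with all their edges going to $V_1$. Let $V_1$ have one vertex adjacent to all of $V_2$, and $s$ further vertices, each with one neighbour in $V_2$ and $s^2$ pendant neighbours in $V_3$. Then $G$ is connected, but $|T|=s^2+2=o(n)$ with probability tending to 1.

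*Theorem 2 needs $\Delta_e\Delta_{\bar e}/m_e$ to be small, not merely bounded.* Take a bipartite graph with $s$ vertices of degree $s$ on one side. On the other side take one vertex of degree $s/2$ and otherwise leaves. The giant contains a fraction $1/2+o(1)$ of the vertices, but $|T|=s+1$ with probability tending to $\exp(-1/2)>1/2$.

Random 2-regular graphs show that $1-\varepsilon$ in Theorem 1(b) cannot be replaced by $1-o(1)$. They also show that uniqueness of the giant, and the logarithmic bound of [GM] on the other components, fail in this generality.

### Method

We use the exploration of [MR], switchings as in [JPRR, GO], a ghost field as in percolation [AB], and mass transport [AL]. The new ingredients are auxiliary weights, chosen by a fixed-point argument, that stop the exploration before depletion matters, and test functions with kinks that absorb the remaining errors. No spectral gap is needed.

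## 2. Comparing an exploration with the tree

In a *mixed model*, each block is declared *free* or *simple*. It carries an independent uniform matching, conditioned in the simple case to create no loops or multiple edges. If all blocks are simple, we obtain $G$.

A *bundle* is the set of half-edges of one type at one vertex. Fix any order on the bundles. The exploration starts by discovering some roots and *activating* their half-edges. An activated half-edge is *active* until its partner is known.

While there is an active half-edge, take the first bundle containing one and *process* it: reveal the partners of its active half-edges one at a time. Each revelation is a *step*, whose type is that of the bundle. A half-edge at an undiscovered vertex is *fresh*. If the revealed partner is fresh, it becomes an *entry*, its owner is discovered, and the owner's other half-edges are activated.

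Let $\mathcal C$ be the final discovered set and $t_e$ the number of steps of type $e$. Given weights $w_v,\sigma_e\in[0,\infty]$, put
$$Q=\exp\Big(-\sum_{v\in\mathcal C}w_v-\sum_e\sigma_et_e\Big).$$
Define $Q_T$ in the same way for $T$, counting every copy of a vertex.

Call $v$ *$\delta$-big for $e$* if $(d_e(v)-1)\Delta_{\bar e}\ge\delta m_e$. Fix a vertex $z_e$ with $d_e(z_e)=\Delta_e$, and let $U_e(\delta)$ consist of $z_e$ and the vertices that are $\delta$-big for $e$. A block is *$\delta$-tame* if $d_e(U_e(\delta))\le\delta m_e$ for each of its types $e$.

**Proposition 4.** Suppose that $w_v\ge1/(\delta n)$ for all $v$, that every simple block is $\delta$-tame, and that $w_v=\infty$ whenever $v$ is $\delta$-big for a type of a simple block. Then the exploration from $\ell$ independent uniform roots satisfies
$$|\mathbb EQ-(\mathbb EQ_T)^\ell|\le C_{p,\ell}\,\delta^{1/5}.$$

In the proof, put $\alpha=\delta^{1/5}$ and $N=p^2$. Constants $C$ depend only on $p$ and $\ell$, and we may assume that $\alpha$ is small.

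### 2.1 Auxiliary weights

Given numbers $y_k\in(0,1]$, one for each half-edge, define for each type $e$ and each $k\in H_{\bar e}$
$$x_e=\frac1{m_e}\sum_{k\in H_{\bar e}}y_k,\qquad S_e=1+\sum_{k\in H_{\bar e}}(y_k+x_e)|y_k-x_e|,\qquad \gamma_k=\alpha^{-4}\Big(\frac1{m_ex_e}+\frac{|y_k-x_e|}{S_e}\Big).$$
Write $x_h=x_e$ for $h\in H_e$. Choose the $y_k$ so that, for $k\in H_{\bar e}$ with owner $b$,
$$1-y_k=\exp(-\sigma_e-w_b)\prod_{h\text{ at }b,\ h\ne k}\exp(-\gamma_h)(1-x_h). \tag{2}$$
This is possible by Brouwer's theorem, applied on the cube $1-\exp(-1/(\delta n))\le y_k\le1$. By construction,
$$\sum_k\gamma_ky_k\le2N\alpha^{-4}. \tag{3}$$

Let $K(T)$ be $-\log Q_T$ plus the sum of $\gamma_h$ over all open half-edges of $T$. Then
$$\mathbb E[\exp(-K(T))\mid\text{root}=v]=\exp(-w_v)\prod_{h\text{ at }v}\exp(-\gamma_h)(1-x_h). \tag{4}$$
To see this, iterate (2) through $j$ generations and let $j\to\infty$. On a finite tree the boundary factors eventually disappear. On an infinite tree the expression tends to 0, since $\min w_v>0$. Bounded convergence gives (4).

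For the exploration, let $\mathcal A_t$ be the set of half-edges activated by time $t$, and $t_e(t)$ the number of steps of type $e$ so far. Put
$$K_t=\sum_{v\text{ discovered}}w_v+\sum_e\sigma_et_e(t)+\sum_{h\in\mathcal A_t}\gamma_h,$$
and let $K_\infty$ be its final value. If $K_t\le1/\alpha$, then for every type $e$,
$$|\mathcal A_t\cap H_e|\le\alpha^3m_ex_{\bar e},\qquad \sum_{k\in\mathcal A_t\cap H_{\bar e}}|y_k-x_e|\le\alpha^3S_e. \tag{5}$$

We also allow a *frozen start*. Here there is a single root, one of whose half-edges is not activated. That half-edge may still be revealed as the partner of an active one.

### 2.2 One step

**Lemma 5.** Suppose $K_t\le1/\alpha$ and the next step reveals the partner of $h\in H_e$. Let $p_k$ be the conditional probability that this partner is $k$. Then $p_k\le2/m_e$ for all $k$. Moreover, there is $p_*\in[0,2/m_e]$ such that $|p_k-p_*|\le C\alpha p_*y_k$ for all fresh $k\in H_{\bar e}$.

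*Proof.* Put $m=m_e$ and let $v$ own $h$. By (5), $\alpha^3mx_{\bar e}\ge1$, and at most $2\alpha^3m$ pairs of the block have been revealed. In a free block the partner is uniform among at least $m/2$ candidates, and we are done.

Suppose the block is simple. Adjacency now refers to this block only, and $\Gamma[u]$ denotes $u$ together with its neighbours. By tameness, any $\Delta_{\bar e}$ vertices own at most $\delta m+\Delta_{\bar e}(1+\delta m/\Delta_{\bar e})\le3\delta m$ half-edges of type $e$. The same holds with $e$ and $\bar e$ exchanged. So each $\Gamma[u]$ owns at most $4\delta m$ half-edges of the block.

We first show:

$(*)$ Given any consistent set of at most $m/20$ pairs, any further pair has conditional probability at most $2/m$.

Take a simple matching containing the given pairs and a further pair $(h_1,k_1)\in H_e\times H_{\bar e}$, with owners $u,u'$. It has at least $m-m/10-8\delta m\ge m/2$ pairs $(h_2,k_2)\in H_e\times H_{\bar e}$ that are not given, with $k_2$ outside $\Gamma[u]$ and $h_2$ outside $\Gamma[u']$. Switching to $(h_1,k_2),(h_2,k_1)$ gives a simple matching from which the original and the choice can be recovered. This proves $(*)$, and hence $p_k\le2/m$. Every conditioning below involves at most $m/20$ pairs.

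Next, if $l\in H_e$ has owner $u$, then (2) gives
$$y_l\ge1-\exp\big(-\alpha^{-4}(d_e(u)-1)/m\big)\ge\alpha^{-4}(d_e(u)-1)/(2m),$$
because $\Delta_e\le\alpha^5m$. Averaging over $l$,
$$m^{-2}\sum_ud_e(u)(d_e(u)-1)\le2\alpha^4x_{\bar e}. \tag{6}$$

Choose a fresh $k'\in H_{\bar e}$ whose owner $b'$ has the least value of $d_{\bar e}$, and put $p_*=p_{k'}$. Let $k$ be fresh, with owner $b$, and put $d=d_{\bar e}(b)$. If $d=d_{\bar e}(b')$, then $p_k=p_*$ by symmetry. Otherwise $d\ge2$, and (2) gives $y_k\ge\frac14\min(1,dx_{\bar e})$.

Condition on the pair $(h,k)$, and let $u$ own the partner of $k'$. Exchanging $k$ and $k'$ gives a simple matching unless $v\sim b'$, or $u\ne v$ and $u\in\Gamma[b]$. We bound these two events using $(*)$.

- The first has probability at most $2(d_e(v)-1)d/m\le2\min(\delta,\alpha^3dx_{\bar e})$. Here we used (5) and the fact that $v$ is not $\delta$-big.
- For the second, reveal all pairs at $b$ first. This bounds its probability by $2d/m+8\delta\le10\delta$. Alternatively, a union bound gives
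$$\frac{2d}m+\frac{4d}{m^2}\sum_ud_e(u)(d_e(u)-1)\le C\alpha^3dx_{\bar e},$$
by (6) and $1/m\le\alpha^3x_{\bar e}$.

So the exchange fails with probability at most $C\alpha^3y_k$. It is injective, and therefore $p_*\ge(1-C\alpha^3y_k)p_k$. Since $d_{\bar e}(b')\le d$, the same estimates hold with $k$ and $k'$ interchanged, giving $p_k\ge(1-C\alpha^3y_k)p_*$. ∎

### 2.3 Test functions

For $0<\kappa\le1/2$ define
$$\zeta(a)=a^2+\sum_ex_e(a-x_e)_+,\qquad \varphi(a)=a-\frac{\zeta(a)}{6N+8},\qquad \psi^\pm(a)=1-a\pm\kappa\varphi(a).$$
We have $\zeta(a)\le(N+1)a^2$, and $0\le\zeta'(a)\le(N+2)a$ almost everywhere. So on $[0,1]$ the functions $\psi^\pm$ are decreasing and 2-Lipschitz, and
$$1-(1+\kappa)a\le\psi^-(a)\le1-a\le\psi^+(a)\le1-(1-\kappa)a. \tag{7}$$

**Lemma 6.** (a) If $1-y=\exp(-g)\prod_i(1-a_i)$, with $g\in[0,\infty]$ and $a_i\in[0,1]$, then
$$\exp(-g)\prod_i\psi^+(a_i)\le\psi^+(y),\qquad \exp(-g)\prod_i\psi^-(a_i)_+\ge\psi^-(y).$$

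(b) For each type $e$,
$$\frac{\kappa(S_e-1)}{24N+32}\le\mp\sum_{k\in H_{\bar e}}\big(\psi^\pm(y_k)-\psi^\pm(x_e)\big)\le\kappa S_e.$$

*Proof.* (a) For $a,b,x\ge0$, put $a'=\min(a,x)$ and $b'=\min(b,x)$. Then
$$x\big[(a+b-x)_+-(a-x)_+-(b-x)_+\big]=x(a'+b'-x)_+\le a'b'\le ab.$$
Hence $\zeta(a+b)\le\zeta(a)+\zeta(b)+(N+2)ab$. For $a,b\in[0,1]$ and $s=a+b-ab$, it follows that
$$\zeta(s)-(1-b)\zeta(a)-(1-a)\zeta(b)\le(3N+4)ab.$$
Thus $J:=\varphi(s)-(1-b)\varphi(a)-(1-a)\varphi(b)\ge ab/2$. Now
$$\psi^\pm(s)-\psi^\pm(a)\psi^\pm(b)=\pm\kappa J-\kappa^2\varphi(a)\varphi(b),$$
which is nonnegative for $+$ and nonpositive for $-$. Monotonicity then gives $\psi^-(s)_+\le\psi^-(a)_+\psi^-(b)_+$. Induct on the number of factors, using (7) for the factor $\exp(-g)$.

(b) The middle expression equals $\frac{\kappa}{6N+8}\sum_k(\zeta(y_k)-\zeta(x_e))$. The $y_k$ have mean $x_e$, and every term of $\zeta$ is convex. Keeping only the square and the kink at $x_e$ gives
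$$\sum_k(\zeta(y_k)-\zeta(x_e))\ge\sum_k\Big((y_k-x_e)^2+\frac{x_e}2|y_k-x_e|\Big)\ge\frac{S_e-1}4.$$
The upper bound follows from $\zeta'(a)\le(N+2)a$. ∎

### 2.4 The martingale estimate

**Lemma 7.** For any fixed start, frozen or not, define $y$ by $1-y=\exp(-K_0)\prod_{h\in\mathcal A_0}(1-x_h)$. Then
$$y-C\alpha\le\mathbb E[1-\exp(-K_\infty)]\le(1+C\alpha)y.$$

*Proof.* Take $\kappa=C_1\alpha$, with $C_1=C_1(p)$ large. Fix a sign and write $\psi=\psi^\pm$. Put
$$\Psi_t=\exp(-K_t)\prod_{h\text{ active at time }t}\psi(x_h)_+\in[0,1].$$
For $k\in H_{\bar e}$ let $\xi_k=\psi(y_k)-\psi(x_e)$, so that $|\xi_k|\le2|y_k-x_e|$. Let $X_e(t)$ be the sum of $\xi_k$ over the entries in $H_{\bar e}$ up to time $t$. Let $\tau$ be the first time at which

1. no half-edge is active, or
2. $K_t>1/\alpha$, or
3. $|X_e(t)|>\alpha S_e$ for some $e$.

Each step uses a different activated half-edge, and $\gamma_h\ge\alpha^{-4}/m_e$ on $H_e$. Together with (5), this gives
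$$t_e(\tau)\le\alpha^3m_ex_{\bar e},\qquad \frac{t_e(\tau)}{m_e}\le\alpha^3\min(1,K_\tau)\le2\alpha^3(1-\Psi_\tau). \tag{8}$$

Consider a step of type $e$ at a time $t<\tau$. Every half-edge of $H_{\bar e}$ that is not fresh is an entry, is activated, or is the frozen one. So Lemma 5, (5) and rule 3 give
$$\sum_{k\text{ fresh}}p_k\xi_k=p_*\Big(\sum_{k\in H_{\bar e}}\xi_k+O(\alpha S_e+1)\Big),$$
with an implied constant independent of $C_1$. By Lemma 6(b), if $C_1$ is large enough, then
$$\pm\sum_{k\text{ fresh}}p_k\xi_k\le\frac C{m_e},\qquad \Big|\sum_{k\text{ fresh}}p_k\xi_k\Big|\le\frac{CS_e}{m_e}. \tag{9}$$

*Rule 3 rarely applies.* By (8) and (9), the compensator of $X_e$ up to time $\tau$ has absolute value at most $C\alpha^3S_e\le\alpha S_e/2$. Each step of type $e$ contributes conditional variance at most $(2/m_e)\sum_k\xi_k^2\le8S_e/m_e$. Chebyshev's inequality and $S_e\ge1$ give
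$$\mathbb P(\text{rule 3 holds at }\tau)\le32\alpha^{-2}\sum_e\frac{\mathbb Et_e(\tau)}{m_e}\le C\alpha\,\mathbb E(1-\Psi_\tau). \tag{10}$$

Now write $\Psi_t=R\,\psi(x_e)_+$, where $R\in[0,1]$ omits the factor of the current half-edge.

*The sign $+$.* By Lemma 6(a), a fresh partner $k$ gives $\Psi_{t+1}-\Psi_t\le R\xi_k$. Suppose $H_{\bar e}$ contains $A$ active half-edges other than the current one. If one of them is the partner, then $\Psi_{t+1}\le(1-x_{\bar e}/2)^{A-1}$. Active and frozen partners therefore contribute at most
$$\frac2{m_e}\big(A(1-x_{\bar e}/2)^{A-1}+1\big)\le\frac6{m_ex_{\bar e}}$$
to the drift. By (7), (8) and (9),
$$\mathbb E\Psi_\tau\le\Psi_0+C\alpha^3\le\psi^+(y)+C\alpha^3\le1-y+C\alpha.$$
Unless rule 3 holds at $\tau$, we have $\exp(-K_\infty)\le\Psi_\tau+\exp(-1/\alpha)$. With (10), this proves the lower bound.

*The sign $-$.* If $\psi(x_e)\le0$, then $\Psi_t=0$ and the increment is nonnegative. Otherwise a fresh partner gives an increment of at least $R\xi_k$. Any other partner gives a nonnegative increment, because $\exp(-\sigma_e)\ge1-x_e\ge\psi^-(x_e)$. So (8) and (9) give
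$$\mathbb E(1-\Psi_\tau)\le(1+\kappa)y+C\alpha^3\,\mathbb E(1-\Psi_\tau),$$
and hence $\mathbb E(1-\Psi_\tau)\le(1+C\alpha)y$. Unless rule 3 holds at $\tau$, we have $1-\exp(-K_\infty)\le(1+C\alpha)(1-\Psi_\tau)$. With (10), this proves the upper bound. ∎

### 2.5 Removing the auxiliary weights

*Proof of Proposition 4.* For distinct roots, $1-y$ is the product of the corresponding expressions (4). Coinciding roots contribute an error of at most $(\ell^2/n)\exp(-1/(\delta n))\le\ell^2\delta$. Lemma 7 therefore gives
$$\big|\mathbb E\exp(-K_\infty)-(\mathbb E\exp(-K(T)))^\ell\big|\le C\alpha.$$
It remains to show that dropping $\gamma$ changes each expectation by $O(\alpha)$.

Let $\mathcal C_h$ be the component of the owner of $h$ after deleting the edge containing $h$. This is the set discovered from the start in which $h$ is frozen, and that start has $y\le y_h$. Using $s\exp(-s)\le1-\exp(-s)$ and Lemma 7,
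$$\mathbb E\Big[\frac{|\mathcal C_h|}n\exp\Big(-\frac{|\mathcal C_h|}{\delta n}\Big)\Big]\le2\delta y_h. \tag{11}$$
If $h$ is activated in the exploration from the random roots, then $\mathcal C_h$ contains a root and $\mathcal C_h\subseteq\mathcal C$. By (11) and (3),
$$0\le\mathbb E[Q-\exp(-K_\infty)]\le\sum_h\gamma_h\,\mathbb E[Q;\ h\text{ activated}]\le2\ell\delta\sum_h\gamma_hy_h\le C\alpha.$$

For the tree, let $T_h$ be grown from the owner of $h$, with $h$ not open. The *root side* of an open copy of $h$ in $T$ is $T$ minus the subtree attached at that copy. For $F\ge0$ with $F(\infty)=0$,
$$\mathbb E\sum_{\text{open copies of }h}F(|\text{root side}|)=\frac1n\,\mathbb E\big[|T_h|\,F(|T_h|)\big]. \tag{12}$$
Indeed, a specified labelled path from the root to a copy of $h$, with step types $e_1,\dots,e_j$, occurs with probability $n^{-1}\prod_i m_{e_i}^{-1}$. Its reversal occurs in $T_h$ with probability $\prod_i m_{\bar e_i}^{-1}=\prod_i m_{e_i}^{-1}$. Given the path, the subtrees hanging from it have the same law in both cases. Summing over paths gives (12).

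As in (4), $\mathbb E[1-\exp(-|T_h|/(\delta n))]\le y_h$. So (11) holds for $T_h$, and the same calculation gives $0\le\mathbb E[Q_T-\exp(-K(T))]\le C\alpha$. ∎

*Proof of Theorem 2.* Take $w_v=\lambda/n$ and $\sigma_e=0$. A block with $\Delta_e\Delta_{\bar e}\le\delta m_e$ is $\delta$-tame and has no $\delta$-big vertices, so Proposition 4 applies. With one root, $\mathbb EQ=\mathbb E\Phi_\lambda$. With two roots, $\mathbb EQ\ge\mathbb E\Phi_\lambda^2$. Hence $\mathbb E\Phi_\lambda\ge\mathbb EQ_T-C\alpha$ and $\mathbb E\Phi_\lambda^2\le(\mathbb EQ_T)^2+C\alpha$. Expanding the square completes the proof. ∎

## 3. Two estimates for arbitrary simple graphs

The next two lemmas handle blocks that are not tame. They hold for all feasible degrees.

**Lemma 8.** Consider a uniform simple graph, or simple bipartite graph, with given degrees $d$. Let $v$ have degree $r$. Let $W$ be the set of all other vertices, or the opposite side in the bipartite case. Suppose every vertex of $U\subseteq W$ has degree at least that of every vertex of $W\setminus U$. If $m\ge d(W)$, then
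$$\mathbb P(v\text{ has no neighbour in }U)\le\frac1{1+r\,d(U)/m}.$$

*Proof.* Let $P(I)$ be the probability that the neighbourhood of $v$ is $I$. For $I$ disjoint from $U$, $b\in I$ and $a\in U$, we claim that
$$d(b)\,P(I-b+a)\ge d(a)\,P(I).$$
In the graph with $v$ removed, fix everything except how the vertices outside $\{a,b\}$ that are adjacent to exactly one of $a,b$ are divided between them. Let $j$ be the number of common neighbours of $a$ and $b$, plus 1 if $a\sim b$. The numbers of divisions for $I-b+a$ and for $I$ are consecutive binomial coefficients. Whenever the second is nonzero, their ratio is $(d(a)-j)/(d(b)-j)\ge d(a)/d(b)$. This proves the claim.

Summing over $I$, $a$ and $b$ gives
$$m\,\mathbb P(\text{exactly one neighbour in }U)\ge r\,d(U)\,\mathbb P(\text{no neighbour in }U).\qquad∎$$

**Lemma 9.** Consider a uniform simple bipartite graph with left degrees $d_u$. Let $B$ be the set of right vertices $b$ of degree $D_b\ge2$. Define $\beta_b$ by $\sum_u\beta_bd_u/(1+\beta_bd_u)=D_b-\frac12$, and put $\hat\rho=\sum_{b\in B}\beta_b$. Then every left vertex $v$ satisfies
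$$1-2^{13}d_v\hat\rho\le\mathbb P(v\text{ has no neighbour in }B)\le\frac1{1+d_v\hat\rho/4}.$$

*Proof.* Put $f(s)=s/(1+s)$. For a nonnegative vector $a$, let $s_j(a)$ be its $j$th elementary symmetric polynomial, and put $\mu_a(\beta)=\sum_uf(\beta a_u)$. For an integer $j\ge1$,
$$\mu_a(\beta)\ge j-\tfrac12\ \Rightarrow\ s_{j-1}(a)\le4\beta s_j(a),\qquad \mu_a(\beta)\le j-\tfrac12\ \Rightarrow\ \beta s_j(a)\le4s_{j-1}(a). \tag{13}$$
To see this, consider a sum of independent Bernoulli variables with means $f(\beta a_u)$. Its law is proportional to $\beta^is_i(a)$ and is log-concave. If the first conclusion fails, the mass at $j-1+i$ is at most $4^{-i}$, so the mean is at most $j-1+\sum_i i4^{-i}=j-5/9$. If the second fails, the mean is likewise at least $j-4/9$.

For $0\le D'\le D$, a *$D'$-assignment* gives each $b\in B$ a set of $D'_b$ left half-edges with distinct owners, these sets being disjoint. Let $Z(D')>0$ be the number of such assignments. The uniform simple matching induces a uniform $D$-assignment, since each has the same number of extensions. If the sets of $B\setminus\{b\}$ leave $a_u$ half-edges unused at $u$, there are $s_{D'_b}(a)$ choices for $b$.

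*Upper bound.* Fix sets for $B\setminus\{b\}$ that avoid $v$, and let $a'$ be $a$ with its $v$-coordinate set to 0. There are $s_{D_b}(a')$ choices for $b$ that avoid $v$, and $d_vs_{D_b-1}(a')$ that meet $v$. Since $a'\le d$, (13) shows that the second number is at least $d_v\beta_b/4$ times the first. Summing over $b$,
$$\mathbb P(\text{exactly one neighbour in }B)\ge\tfrac14d_v\hat\rho\;\mathbb P(\text{no neighbour in }B).$$

*Lower bound.* We may assume $\hat\rho\le2^{-13}$. We prove by induction on $\sum_bD'_b$ that
$$Z(D'-\mathbf 1_b)\le32\beta_bZ(D')\quad\text{whenever }D'\le D\text{ and }D'_b\ge1. \tag{14}$$
Take a uniform $(D'-\mathbf 1_b)$-assignment. By deleting half-edges and applying the induction hypothesis, any $j$ specified half-edges are all used with probability at most $(32\hat\rho)^j$. Let $a$ be as above, and call $u$ *bad* if $a_u<d_u/2$. For $d_u\ge1$,
$$\mathbb P(u\text{ is bad})\le2^{d_u}(32\hat\rho)^{d_u/2}\le8^{-d_u}\le\frac1{4(1+d_u)}.$$
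Put $g_u=f(2\beta_bd_u)-f(\beta_bd_u)$. Then $f(2\beta_bd_u)=2(1+\beta_bd_u)g_u\le2(1+d_u)g_u$. By Markov's inequality, with probability at least $1/2$ we have $\sum_{u\text{ bad}}f(2\beta_bd_u)\le\sum_ug_u$. On that event,
$$\mu_a(4\beta_b)\ge\sum_{u\text{ not bad}}f(2\beta_bd_u)\ge\sum_uf(\beta_bd_u)\ge D'_b-\tfrac12.$$
By (13),
$$\frac{Z(D')}{Z(D'-\mathbf 1_b)}=\mathbb E\,\frac{s_{D'_b}(a)}{s_{D'_b-1}(a)}\ge\frac12\cdot\frac1{16\beta_b}.$$
This proves (14). Taking $D'=D$, each left half-edge is matched into $B$ with probability at most $32\hat\rho$. A union bound finishes the proof. ∎

## 4. Proof of Theorem 1

We argue by contradiction along sequences of degree sequences, so it suffices to prove two statements.

**(A)** If $\theta\to0$, then $L_1/n\to0$ in probability.

**(B)** If $\theta\ge\varepsilon$ and $\mathcal B=\{L_1\le c_nn\}$ with $c_n\to0$, then $\mathbb P(\mathcal B)\ge\varepsilon$ cannot hold along the whole sequence.

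In both cases we may assume $n\to\infty$, since $\theta\ge1-\exp(-1/n)$ and $L_1\ge1$. We may pass to subsequences freely.

### 4.1 Classifying the types

Pass to a subsequence on which the set of types is fixed and each type $e$ satisfies one of the following:

- for some $c_0>0$, always $d_{\bar e}(U_{\bar e}(c_0))\ge c_0m_e$, in which case $e$ is *absorbing*;
- for every $\delta>0$, eventually $d_{\bar e}(U_{\bar e}(\delta))\le\delta m_e$.

A non-absorbing type $e$ is *one-way* if $\bar e$ is absorbing, and *tame* otherwise. A block of tame types is eventually $\delta$-tame for every fixed $\delta$.

If $e$ is tame, then eventually $\rho_e=0$. Indeed, take $\delta=1/6$ and $\beta=2d_{\bar e}(b)/m_e$. For $u\notin U_e(\delta)$ we have $\beta d_e(u)\le4\delta$. So the left side of (1) is at least $2d_{\bar e}(b)(1-\delta)/(1+4\delta)=d_{\bar e}(b)$, and $\beta_e(b)<\beta$.

For one-way $e$, put $B_e=\{b:d_{\bar e}(b)\ge2\}$ and $\hat\rho_e=\sum_{b\in B_e}\beta_e(b)$. Equation (1) gives $\beta_e(b)\ge(d_{\bar e}(b)-\frac12)/m_e$. It also gives $\beta_e(b)\le1/m_e$ when $d_{\bar e}(b)=1$. Hence
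$$\max\Big(\rho_e,\frac{d_{\bar e}(B_e)}{2m_e}\Big)\le\hat\rho_e\le\rho_e+\frac{2d_{\bar e}(B_e)}{m_e}. \tag{15}$$

Fix $0<\delta<1$ and choose the following weights.

- Put $w_v=\infty$ on every $U_e(\delta)$, and on $B_e$ for every one-way $e$. Elsewhere put $w_v=1/(\delta n)$.
- Put $\sigma_e=\infty$ if $e$ is absorbing, $\sigma_e=\hat\rho_e/\delta$ if $e$ is one-way, and $\sigma_e=0$ if $e$ is tame.

Eventually $\sigma_e\ge\rho_e$ for all $e$, so
$$\mathbb EQ_T\le1-\theta. \tag{16}$$

**Lemma 10.** With these weights, the exploration of $G$ from $\ell$ uniform roots satisfies
$$\limsup_{n\to\infty}|\mathbb EQ-(\mathbb EQ_T)^\ell|\le C_{p,\ell}\,\delta^{1/5}.$$

*Proof.* Let $G'$ be the mixed model in which the blocks of tame types are simple and all other blocks are free. Proposition 4 applies to $G'$ for large $n$, so it suffices to compare $G$ with $G'$.

Fix a complete record of an exploration with $Q>0$. In either model, its probability is $n^{-\ell}$ times the product, over blocks, of the probability that the matching contains the recorded pairs. Tame blocks give equal factors in the two models. No step has an absorbing type, so a block whose types are all absorbing contributes no pairs.

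In the block of a one-way type $e$, the record matches all $t_e=d_e(\mathcal C)$ type-$e$ half-edges of $\mathcal C$ to specified vertices with $d_{\bar e}=1$. Those vertices are interchangeable within the block. So the factor is the probability that no type-$e$ half-edge of the fixed set $\mathcal C$ is matched into $B_e$, divided by a number that is the same in both models. This probability lies in $[1-C\hat\rho_et_e,\,1]$. For $G$ this follows from Lemma 9, and for $G'$ from a union bound and (15).

Put $s=\sum_{e\text{ one-way}}\hat\rho_et_e$. The probability of the record in either model is thus at least $1-Cs$ times its probability in the other. Since $sQ\le s\exp(-s/\delta)\le\delta$, the two expectations of $Q$ differ by at most $C\delta$. ∎

### 4.2 Without a giant, the weights are negligible

**Lemma 11.** Let $\mathcal B=\{L_1\le c_nn\}$ with $c_n\to0$. For fixed $\delta$ and $\ell$, we have $\mathbb E[1-Q;\mathcal B]\to0$.

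*Proof.* Say that a statement holds *on $\mathcal B$* if the probability that $\mathcal B$ occurs and the statement fails tends to 0. Convergence on $\mathcal B$ is defined accordingly. Call a deterministic set $U$ *avoided* if, on $\mathcal B$, the component of a uniform root misses $U$.

On $\mathcal B$, any fixed number of uniform roots lie in distinct components. Their joint step counts are then the sums of their individual step counts. So it suffices to treat one root.

We use the following principle. Let $U$ be avoided, and let $a=a_n\ge0$. Suppose that, as long as no vertex of $U$ has been discovered, processing a type-$e$ bundle with $r$ active half-edges misses $U$ with conditional probability at most $1/(1+ra)$. Then
$$a\,t_e\to0\quad\text{on }\mathcal B. \tag{17}$$

To prove it, explore from $j$ roots. Multiply the indicator that no vertex of $U$ has been discovered by $\prod(1+ra)$, taken over the type-$e$ bundles processed so far. This is a nonnegative supermartingale, and the product is at least $1+at_e$. Thus $\mathbb E[at_e;\ \mathcal C\cap U=\emptyset]\le1$ for $j$ roots. By additivity, the one-root count satisfies $j\,\mathbb E[\min(1,at_e);\mathcal B]\le1+o(1)$. Since $j$ is arbitrary, (17) follows.

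Between bundles, every revealed edge has an endpoint with no unmatched half-edges in that block. So the unrevealed part of each block is a uniform simple graph, or simple bipartite graph, with the remaining degrees. Undiscovered vertices keep their degrees, and all other degrees can only fall. We may therefore apply Lemmas 8 and 9 to the remaining graph.

The conclusions below about step counts hold for every order on the bundles. Whether a set is avoided does not depend on the order.

*Step 1.* The set $\{z_{\bar e}\}$ is avoided, by the definition of $\mathcal B$. Lemma 8 and (17) give $t_e\Delta_{\bar e}/m_e\to0$ on $\mathcal B$, for every $e$.

*Step 2.* Use an order that puts the bundles of type $e$ first. Then every $v\in\mathcal C$ satisfies $t_e\ge d_e(v)-1$. For $e=\bar e$, this holds because each edge of the block in $\mathcal C$ takes one step. For $e\ne\bar e$, the bundle that discovers $v$ sends only one edge to it, and the type-$e$ bundle of $v$ is processed before any further bundle of type $\bar e$. By Step 1, $U_e(\delta')$ is avoided for every fixed $\delta'>0$.

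*Step 3.* If $e$ is absorbing, apply Lemma 8 and (17) with $U=U_{\bar e}(c_0)$ and $a=c_0$. This gives $t_e=0$ on $\mathcal B$.

*Step 4.* Let $e$ be one-way. Step 3 applied to $\bar e$, together with the inequality in Step 2, shows that $B_e$ is avoided. Lowering the degrees $d_e(u)$ only increases the solutions of (1). So Lemma 9 and (17), with $a=\hat\rho_e/4$, give $\hat\rho_et_e\to0$ on $\mathcal B$.

Finally, $|\mathcal C|/n\to0$ on $\mathcal B$. Hence every term in $-\log Q$ tends to 0 on $\mathcal B$. ∎

**Lemma 12.** If $\theta\to0$, then $\mathbb EQ_T\to1$ for fixed $\delta$. If there is only one block and $|T|/n\to0$ in probability, then $\theta\to0$.

*Proof.* Assume at first only that $|T|/n\to0$ in probability. Call $U$ avoided if the probability that $T$ contains a copy of a vertex of $U$ tends to 0. The path reversal that proved (12) also gives, for any vertex $z$ and $s>0$,
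$$\mathbb E\big[\#\text{copies of }z;\ |T|\le sn\big]=\tfrac1n\,\mathbb E\big[|T|;\ |T|\le sn\ \big|\ \text{root}=z\big]\le s.$$
So every $\{z_e\}$ is avoided.

Each open half-edge of type $e$ picks a vertex of $U$ with probability $a=d_{\bar e}(U)/m_e$. Growing $T$ breadth first until it meets $U$ shows that $a\,\mathbb E[t_e(T);\ T\text{ misses }U]\le\mathbb P(T\text{ meets }U)$. Hence $a\,t_e(T)\to0$ in probability whenever $U$ is avoided. Also, $t_e(T)\ge d_e(v)-1$ if $T$ contains a copy of $v$. As in Lemma 11, we obtain in turn:

1. $t_e(T)\Delta_{\bar e}/m_e\to0$ in probability for all $e$;
2. every $U_e(\delta')$ with fixed $\delta'>0$ is avoided;
3. $\mathbb P(t_e(T)=0)\to1$ for absorbing $e$;
4. for one-way $e$, the set $B_e$ is avoided, and $t_e(T)\,d_{\bar e}(B_e)/m_e\to0$ in probability.

If $\theta\to0$, then also $\rho_et_e(T)\to0$ in probability. By (15), $\hat\rho_et_e(T)\to0$ in probability for one-way $e$. Thus $\mathbb EQ_T\to1$.

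Now suppose there is one block. Tame and absorbing types contribute nothing to $\sum_e\rho_et_e(T)$ in the limit. If $e$ is one-way, item 3 applied to $\bar e$ shows that only $o(n)$ vertices have $d_{\bar e}>0$. Suppose that $\Omega(n)$ vertices have $d_e>0$ along a subsequence. Then $m_e=\Omega(n)$, so $d_{\bar e}(B_e)/m_e\to1$, and this contradicts item 4. Hence the root is isolated with probability tending to 1. In every case $\theta\to0$. ∎

### 4.3 Conclusion

*Proof of (A).* Lemmas 10 and 12, with one uniform root $o$, give
$$\liminf\mathbb E\exp(-|\mathcal C(o)|/n)\ge\liminf\mathbb EQ\ge1-C_p\delta^{1/5}.$$
Since $\delta$ is arbitrary, $|\mathcal C(o)|/n\to0$ in probability. As $\mathbb P(|\mathcal C(o)|\ge sn)\ge s\,\mathbb P(L_1\ge sn)$ for every $s>0$, statement (A) follows.

*Proof of (B).* Suppose $\theta\ge\varepsilon$ and $\mathbb P(\mathcal B)\ge\varepsilon$ throughout. By Lemma 11, Lemma 10 and (16),
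$$\varepsilon\le\liminf\mathbb EQ\le(1-\varepsilon)^\ell+C_{p,\ell}\,\delta^{1/5}.$$
Choosing $\ell$ large and then $\delta$ small gives a contradiction.

Finally, put $\theta_0=1-\mathbb E\exp(-|T|/n)\le\theta$. With one block, Lemma 12 shows that $\theta_0\to0$ implies $\theta\to0$. This proves the last sentence of Theorem 1. ∎

## 5. Proof of Corollary 3

The degrees are uniformly integrable. Hence $\Delta_e=o(n)$, and any $o(n)$ vertices own $o(n)$ half-edges. Call a block *thin* if $m_e=o(n)$. The other blocks have $m_e=\Theta(n)$.

For fixed $\delta$, the $\delta$-big vertices of a non-thin block have degrees tending to infinity. We can therefore choose $\delta=\delta_n\to0$ so slowly that $\delta n\to\infty$ and all non-thin blocks are $\delta$-tame. Let $W$ consist of their $\delta$-big vertices, together with all vertices that own a half-edge of a thin block. Then $|W|=o(n)$.

*Upper bound.* Take $\sigma=0$, with $w=\infty$ on $W$ and $w=1/(\delta n)$ elsewhere. Declaring the thin blocks free does not change the law of $Q$, so Proposition 4 applies.

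Any fixed number of generations of $T$ converges in law to those of $\mathcal T$, and misses $W$ with probability tending to 1. Thus $\liminf\mathbb EQ_T\ge1-\eta$. Since $Q\le\mathbf 1[|\mathcal C|<\varepsilon n]+\exp(-\varepsilon/\delta)$, we obtain $\limsup\mathbb EM_\varepsilon\le\eta$.

*Lower bound.* Condition on the edges meeting $W$ and delete them. This can only decrease $M_\varepsilon$. What remains is a uniform simple graph with the remaining degrees. Whichever edges were deleted, these degrees have the same limit law and limiting mean, and they satisfy $\Delta_e\Delta_{\bar e}=o(m_e)$. Let $T$ now denote their tree. We claim that $\liminf\mathbb P(|T|=\infty)\ge\eta$.

Let $F_n(a)_e$ be the expectation of $1-\prod_h(1-a_{\text{type}(h)})$, where $h$ runs over the open half-edges of the vertex picked by a half-edge of type $e$. Define $F$ likewise for $\mathcal T$. These maps are continuous and increasing, and $F_n\to F$ uniformly.

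Let $x$ be the vector of survival probabilities of the types in $\mathcal T$, and fix $s\in(0,1)$. Then $F^j(sx)_e=\mathbb E[1-(1-s)^{Y_j}]$, where $Y_j$ counts the half-edges in generation $j$ with infinitely many descendants. By hypothesis, for some large $j$ this exceeds $sx_e$ for every $e$ with $x_e>0$. Hence $F_n^j(sx)\ge sx$ for large $n$. The survival vector $\lim_iF_n^i(\mathbf 1)$ of $T$ is therefore at least $sx$. Letting $s\to1$ proves the claim.

Since $M_\varepsilon\ge1-\Phi_\lambda-\lambda\varepsilon$, Theorem 2 gives
$$\limsup_{n\to\infty}\mathbb E(\eta-M_\varepsilon)_+\le\lambda\varepsilon+C_p\lambda^{-1/10}.$$
Take $\lambda=\varepsilon^{-1/2}$ and combine this with the upper bound. ∎
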